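\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Fs}{\mathscr{F}^{\star}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\one}[1]{\mathbf{1}[#1]}

\title{A Short Analysis of the Gluttonous Algorithm for Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Steiner forest problem asks for a cheapest network joining given pairs
  of terminals. Gupta and Kumar proved that the following \emph{gluttonous}
  rule is a $96$-approximation:
  \begin{quote}
    \emph{Among the terminals not yet merged with their partners, find the
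      closest two, pay for a path between them, and merge them into one point.
      Continue until none are left.}
  \end{quote}
  We give a short, self-contained proof of their theorem, which also lowers
  the factor to $12$. The proof rests on the fact that a tree has no more
  branch vertices than leaves.
\end{abstract}

\section{Introduction}

An instance of Steiner forest consists of a metric space and some pairs of
terminals, and the task is to connect every pair using edges of least total
length. The gluttonous algorithm keeps merging the two closest unsatisfied
groups of terminals, whether or not any demand asks for these two to be
connected. Gupta and Kumar~\cite{GK15} settled an old question by showing that
this is a constant-factor approximation, with constant $96$. We give a simpler
proof of their theorem, with a smaller constant.

\begin{theorem}
  \label{thm:main}
  On every instance, and however ties are broken, the gluttonous algorithm is
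  a $12$-approximation for Steiner forest.
\end{theorem}

\subsection{Ideas and Techniques}

Our starting point comes from~\cite{GK15}. Take a tree of the optimal solution
and imitate the algorithm's merges on it. Gluing two of its vertices closes a
cycle, so part of the tree can be discarded. Call the discarded length the
\emph{saving} of the merge. The savings add up to at most the optimum, and one
would like them to pay for the algorithm. There are two obstacles.

The first is that a costly merge may save very little, because its cycle is
chopped into short stretches by branch vertices. Gupta and Kumar show by an
Euler tour argument that the tree has many long edges. They then follow these
edges through all later short-cuts, using edge potentials and an evolving
partition of the edges, to show that many long edges are eventually deleted.
We follow the unsatisfied groups instead. When these are pairwise at least
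$\tau$ apart, the balls of radius $\tau/2$ around them are disjoint, and so
contain at most one branch vertex on average. If the ball of a group contains
$b$ branch vertices, then the \emph{next gluing involving that group} saves at
least $\tau/(2b+2)$. It does not matter when this gluing happens, or with whom,
since the cycle has to get out of the ball.

The second obstacle is that a merge between different optimal trees closes no
cycle. In~\cite{GK15} this is handled by first rebuilding the optimum to make it
``faithful'' to the algorithm (\S3.2 there), or by projecting the run onto each
tree and carrying unpaid charges forward (Appendix~B there). We borrow the idea
of projecting, but need no charges. The number of merges still to come is at
most the number of unsatisfied groups, and these groups can be counted one
optimal tree at a time.

The resulting proof also does without short-cutting, without a Hall-type
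assignment, and without the monotonicity of the merging distances.

\subsubsection{Outline of Paper}

Section~\ref{sec:algo} recalls the algorithm. The whole proof is in
Sections~\ref{sec:tree} and~\ref{sec:charging}, and it uses no outside results.
Section~\ref{sec:ext} notes that it also covers the variant that contracts
entire paths.

\subsection{Related Work}

Agrawal, Klein, and Ravi~\cite{AKR95} and Goemans and Williamson~\cite{GW95}
gave primal-dual $2$-approximations for Steiner forest. Our count of branch
vertices in disjoint balls is a relative of their bound on the average degree of
active moats. The factor $2$ was beaten by Ahmadi et al.~\cite{AGHJM25}, and
Gupta and Traub~\cite{GT25} then obtained $1.994$. Gro\ss{} et
al.~\cite{GGKMSSV18} gave a constant-factor local search algorithm.

For the gluttonous algorithm itself, the only earlier proofs of a constant ratio
that we know are the two in~\cite{GK15}. They share the charging argument
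described above, and both give $96$. (Section numbers for~\cite{GK15} refer to
its arXiv version.) Ahmadi et al.~\cite[Appendix~A.4]{AGHJM25} showed that the
ratio is at least $8/3$. Long et al.~\cite{LMST26} use Gupta and Kumar's bound
for a timed variant as a black box in an online algorithm with recourse. Gholami
et al.~\cite{GHHJ26} also charge to the savings of an evolving reference forest,
in their analysis of the online greedy algorithm. We do not revisit the timed
variant or the cost-sharing results of~\cite{GK15}.

\subsection{Preliminaries}

Let $(V,d)$ be a finite metric space, with zero distances allowed. The
\emph{demands} are two-element subsets of $V$, and their members are the
\emph{terminals}. As in~\cite{GK15}, we duplicate points so that the demands are
disjoint. A solution is a forest in which the two terminals of each demand are
connected. We write $\cost(H)$ for the total length of the edges of a graph $H$,
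and $\OPT$ for the least cost of a solution. The indicator of a condition $A$ is
$\one{A}$.

A \emph{branch vertex} of a tree is a vertex of degree at least $3$. Since the
average degree in a tree is below $2$, a tree has no more branch vertices than
leaves.

\section{The Gluttonous Algorithm}
\label{sec:algo}

We use the terminology of~\cite{GK15}. The algorithm maintains a partition $\C$
of the terminals into \emph{supernodes}. A supernode \emph{separates} a demand
if it contains exactly one of its two terminals, and it is \emph{active} if it
separates some demand. Note that there is never exactly one active supernode.
Let $G_\C$ be the complete graph on $V$ in which edges inside a supernode have
length zero and every other edge $uv$ has length $d(u,v)$. The \emph{punctured
distance} $d_\C$ is the shortest-path distance in $G_\C$.

\begin{quote}
  Let $\C_1$ be the partition into singletons. For $t=1,2,\ldots$, as long as
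  $\C_t$ has active supernodes:
  \begin{enumerate}
  \item[(i)] Choose distinct active $S,S'\in\C_t$ minimizing $d_{\C_t}(S,S')$,
    and call this minimum $\Delta_t$.
  \item[(ii)] On a shortest $S$--$S'$ path in $G_{\C_t}$, buy the edges that are
    not inside a supernode.
  \item[(iii)] Obtain $\C_{t+1}$ by replacing $S$ and $S'$ with $S\cup S'$.
  \end{enumerate}
  Return a maximal forest among the bought edges.
\end{quote}

Each iteration reduces the number of active supernodes, so the algorithm stops
after some number $m$ of iterations. By induction, the bought edges connect the
terminals within each supernode. No supernode of $\C_{m+1}$ separates a demand,
and iteration $t$ spends at most $\Delta_t$. This gives:

\begin{fact}
  \label{fct:cost}
  The output is a solution of cost at most $\sum_{t=1}^m \Delta_t$.
\end{fact}

\section{The Analysis for Gluttonous}
\label{sec:analysis}

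Fix an optimal forest $\Fs$, pruned so that it has no isolated vertices and all
its leaves are terminals. For a tree $T$ of $\Fs$, call a supernode
\emph{$T$-active} if it separates a demand lying in $T$. Let $n_t(T)$ be the
number of $T$-active supernodes in $\C_t$. Every demand lies in some tree of
$\Fs$, so every active supernode is $T$-active for at least one $T$.

\subsection{A Shrinking Copy of an Optimal Tree}
\label{sec:tree}

Fix a tree $T$ of $\Fs$. We define trees $T_1,\ldots,T_{m+1}$ by gluing and
deleting parts of $T$. Their vertices are disjoint sets of points of $T$, and
their edges are edges of $T$, which keep their original lengths. The tree $T_t$
has $n_t(T)$ marked vertices, or \emph{marks}, one for each $T$-active supernode
of $\C_t$.

Let $T_1$ be $T$ with its terminals marked. Suppose iteration $t$ merges $S$ and
$S'$.
\begin{itemize}
\item If one of them, say $S'$, is not $T$-active, then $S\cup S'$ separates the
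  same demands of $T$ as $S$ does. Put $T_{t+1}=T_t$, and let $S\cup S'$ take
  over the mark of $S$, if there is one.
\item If both are $T$-active, \emph{glue} their marks into one vertex. This
  vertex is the mark of $S\cup S'$ if $S\cup S'$ is $T$-active, and is unmarked
  otherwise. In the resulting connected multigraph, let $T_{t+1}$ be a cheapest
  subtree containing all the marks, with as few edges as possible. (If no marks
  remain, $T_{t+1}$ is empty.)
\end{itemize}
The \emph{saving} of iteration $t$ is
$g_t(T):=\cost(T_t)-\cost(T_{t+1})\ge 0$. The savings telescope:
\begin{equation}
  \label{eq:total}
  \sum_{t=1}^m g_t(T)= \cost(T).
\end{equation}

\begin{claim}
  \label{clm:tree}
  For every $t\le m$, (a) the tree $T_t$ has at most $n_t(T)$ branch vertices,
  and (b) any two marks are at distance at least $\Delta_t$ in $T_t$.
\end{claim}

\begin{proof}
  By the choice of $T_t$ all its leaves are marks, which gives~(a). For~(b),
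  induction shows that the mark of a supernode is a subset of that supernode,
  and that each vertex of $T_t$ is either a single point or a subset of one
  supernode of $\C_t$. Moving within a vertex of $T_t$ is therefore free in
  $G_{\C_t}$. So a path in $T_t$ between two marks yields a walk in $G_{\C_t}$,
  of no greater length, between two distinct active supernodes.
\end{proof}

\subsection{Charging to the Savings}
\label{sec:charging}

The key statement is that many well-separated marks force many large savings.

\begin{theorem}
  \label{thm:charge}
  For every tree $T$ of $\Fs$, every $t\le m$, and every $0<\tau\le\Delta_t$,
  \[
    n_t(T)\;\le\; 2\sum_{s=1}^m
    \Big(\one{\tau\le 2g_s(T)}+\one{\tau\le 4g_s(T)}\Big).
  \]
\end{theorem}

Before proving this, we deduce the main result from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\tau>0$, and let $t$ be the first iteration with $\Delta_t\ge\tau$. Each
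  iteration reduces the number of active supernodes, and $\C_t$ has at most
  $\sum_T n_t(T)$ of them. So there are at most this many iterations from $t$
  onwards, and Theorem~\ref{thm:charge} gives
  \[
    \sum_{s=1}^m \one{\tau\le\Delta_s}
    \;\le\; 2\sum_{T\in\Fs}\sum_{s=1}^m
    \Big(\one{\tau\le 2g_s(T)}+\one{\tau\le 4g_s(T)}\Big).
  \]
  This also holds if there is no such $t$, as the left side is then zero.
  Integrating over $\tau\in(0,\infty)$ and using~\eqref{eq:total},
  \[
    \sum_{s=1}^m\Delta_s
    \;\le\; 2\sum_{T\in\Fs}\sum_{s=1}^m \big(2g_s(T)+4g_s(T)\big)
    \;=\; 12\cdot\OPT .
  \]
  Fact~\ref{fct:cost} completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:charge}}

Fix $T$, $t$ and $\tau$, and write $g_s=g_s(T)$. For a mark $x$ of $T_t$, let
$b(x)$ be the number of branch vertices of $T_t$ whose distance from $x$ in
$T_t$ is less than $\tau/2$. By Claim~\ref{clm:tree}(b) no vertex is counted for
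two marks, so Claim~\ref{clm:tree}(a) gives
\begin{equation}
  \label{eq:avg}
  \sum_x b(x)\le n_t(T).
\end{equation}
A mark stays in the tree, and stays marked, until it is glued. Since no marks
are left at the end, there is a first iteration $s(x)\ge t$ in which $x$ is
glued to another mark.

\begin{lemma}
  \label{lem:next}
  Every mark $x$ of $T_t$ satisfies
  $\displaystyle g_{s(x)}\ge \frac{\tau}{2(b(x)+1)}$.
\end{lemma}

\begin{proof}
  Write $s=s(x)$ and $b=b(x)$, and let $y$ be the mark of $T_s$ to which $x$ is
  glued. Only marks are ever glued, and an unmarked vertex never becomes marked.
  Hence every vertex of $T_s$ is either an unmarked vertex of $T_t$, still
  unmarked, or a union of one or more marks of $T_t$. The vertex $y$ is of the
  second kind.

  Follow the $x$--$y$ path of $T_s$ from $x$ to the next vertex of the second
  kind, and call this subpath $Q$. In $T_t$, the edges of $Q$ form a path from
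  $x$ to another mark. So $Q$ has length at least $\tau$, by
  Claim~\ref{clm:tree}(b).

  Cut $Q$ into pieces at those of its inner vertices that are branch vertices of
  $T_t$. At most $b$ cuts are at distance less than $\tau/2$ from $x$. Therefore
  the first $b+1$ pieces (or all the pieces, if there are fewer) have total
  length at least $\tau/2$, and some piece $R$ has length at least
  $\tau/(2(b+1))$.

  The inner vertices of $R$ are unmarked and have degree $2$ in $T_t$, and hence
  also in $T_s$. Deleting the edges and inner vertices of $R$ from $T_s$ thus
  leaves two trees, one containing $x$ and the other $y$, which together contain
  all the marks. Gluing $x$ to $y$ joins them into one tree. As $T_{s+1}$ is a
  cheapest subtree containing the marks, $\cost(T_{s+1})\le\cost(T_s)-\cost(R)$.
\end{proof}

By Lemma~\ref{lem:next}, we have $\tau\le 2g_{s(x)}$ when $b(x)=0$, and
$\tau\le 4g_{s(x)}$ when $b(x)\le 1$. Together with~\eqref{eq:avg}, this gives
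\[
  n_t(T)\;\le\;\sum_x\big(2-b(x)\big)
  \;\le\;\sum_x\Big(\one{\tau\le 2g_{s(x)}}+\one{\tau\le 4g_{s(x)}}\Big).
\]
An iteration glues at most two marks, so it equals $s(x)$ for at most two
choices of $x$. This proves Theorem~\ref{thm:charge}. \qed

\subsection{An Extension of the Analysis}
\label{sec:ext}

The bound on $\sum_t\Delta_t$ used that all active supernodes of $\C_t$ are at
least $\Delta_t$ apart, but not that the merged pair attains this distance.
Moreover, adding an inactive supernode to $S\cup S'$ does not change which
demands it separates. The same proof therefore gives the following statement
(compare \cite[\S3.4]{GK15}).

\begin{corollary}
  \label{cor:general}
  Start from singletons, and in each iteration unite any two active supernodes
  together with any number of inactive ones, until no supernode is active. Let
  $\Delta_t$ be the least punctured distance between two active supernodes at
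  the start of iteration $t$. Then $\sum_t\Delta_t\le 12\cdot\OPT$.
\end{corollary}

For example, the variant in \cite[Appendix~B.1]{GK15} contracts the whole
shortest path between the two closest active supernodes, absorbing the inactive
supernodes along it, and measures later distances in the contracted graph. Each
supernode is a single point of that graph, so these distances are at most the
punctured ones, and iteration $t$ spends at most $\Delta_t$. Hence this variant,
for which \cite{GK15} also obtained the factor $96$, is a $12$-approximation as
well.

\end{document}
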